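\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\vskip.2cm\noindent{\bf #1}}

\begin{document}

\title{Null hypersurfaces near timelike infinity: absence of caustics and sharp regularity at the horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a spacetime settles down to a subextremal Kerr--Newman black hole, however slowly and without any symmetry, then the null hypersurfaces from late cuts of $\sI^+$ in the final rest frame have no caustics and foliate an exterior neighbourhood of $i^+$. This holds in the centre of mass frame and in all nearby supertranslated frames. For integrable decay, the Kruskal function $w=-e^{-\kappa u}$ is $C^1$ at the horizon exactly when the final hole does not rotate or the cuts become axisymmetric. In that case it can be made smooth by a supertranslation that vanishes at late times. For exact Bondi cuts we compute the nonsmooth part of $w$ in linearized gravity on Schwarzschild: any power-law tail in the electric shear prevents $w$ from being $C^{1,\alpha}$.
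\end{abstract}

\maketitle

\section{Introduction}

Kozameh, Moreschi and Perez have proposed to describe the late phase of gravitational collapse in coordinates built from null infinity \cite{KMP10,KMP12}; see \cite{Gallo} for the spherical case. One takes a Bondi time $u$ whose cuts approach the centre of mass cuts, and extends it into the spacetime as a null function. Their {\em solitary black holes} are defined by two postulates. The first is that the level sets of $u$ have no caustics in a region around $i^+$ bounded by final portions of $\sI^+$ and of the horizon $H$. The second is that some function $w(u)$ is smooth up to $H$ and vanishes there, with $dw\neq0$. The framework then yields a surface gravity $\kappa$ and, to leading order, the Kruskal relation
\be\label{kruskal}
w=-e^{-\kappa u}.
\ee

It matters whether radiating black holes satisfy these postulates. In \cite{KMP12} the first one was tested against the tails of linear theory \cite{Price,GPP}. The authors derived a sufficient condition from the optical equations and checked it, on a Schwarzschild background, for a focusing term $|\sigma|^2+\Phi_{00}$ that falls off like $v^{-4}$. That argument leaves open rotation, slower decay, the crossing of distinct generators, and the second postulate.

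More has been learned about neighbouring questions. In exact Kerr a caustic-free foliation was found by Pretorius and Israel \cite{PI}; see also \cite{AM}. Chen and Klainerman \cite{CK} and Hintz \cite{HintzH} proved that the event horizon of a spacetime close to, or converging to, subextremal Kerr is smooth at late times. These theorems concern the single hypersurface $H$, and not the family that comes in from $\sI^+$. The nonlinear stability proofs of \cite{DHRT,KS} use one gauge in the far region and another near the horizon. We know of no result that follows the foliation by $u$ all the way to $H$ in a dynamical spacetime without symmetry.

Here we examine both postulates. The first one holds for every metric that converges to a subextremal Kerr--Newman metric in the sense of Section \ref{hyp}, with no rate of decay and no field equations (Theorem 1). The second one holds only in a weakened form. If the decay is integrable in time, $w$ is $C^1$ at $H$, provided that for a rotating hole the cuts become axisymmetric. It is $C^\infty$ if the cuts are also allowed to move by a supertranslation that tends to zero (Theorem 2). For exact Bondi cuts the postulate fails already at first order around Schwarzschild in vacuum, as soon as the electric shear has a tail (Theorem 3).

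Theorems 1 and 2 are nonlinear, and take convergence to the final state as a hypothesis. Theorem 3 is a statement of linear theory. Extremal holes and boosted frames are not treated.

Section \ref{cond} sets out the hypotheses and the lemmas that exclude caustics. Section \ref{lens} gives an elementary example that shows how regularity at $H$ is lost. The three theorems are proved in Section \ref{tails}.

\section{Conditions for the absence of caustics}\label{cond}

\subsection{The final state}

Let $\bar g$ be the Kerr--Newman metric, of signature $(-+++)$, with $a^2+Q^2<M^2$. Put $\Delta=r^2-2Mr+a^2+Q^2$ and $\Sigma=r^2+a^2\cos^2\theta$, let $r_+$ be the larger root of $\Delta$, and set
\[
\kappa=\frac{\Delta'(r_+)}{2(r_+^2+a^2)}>0,\qquad \Omega=\frac{a}{r_+^2+a^2}.
\]
The ingoing coordinates $(v,r,\theta,\phi_+)$ and the outgoing coordinates $(\bar u,r,\theta,\phi_-)$ are related by $dv-d\bar u=2(r^2+a^2)dr/\Delta$ and $d\phi_+-d\phi_-=2a\,dr/\Delta$. In them
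\be\label{inverse}
\Sigma\,\bar g^{-1}(p,p)=\Delta p_r^2\pm2\big[(r^2+a^2)p_0+ap_\phi\big]p_r+p_\theta^2+\frac{(p_\phi+a\sin^2\theta\,p_0)^2}{\sin^2\theta},
\ee
with the upper sign and $p_0=p_v$ in the ingoing chart, and the lower sign and $p_0=p_{\bar u}$ in the outgoing one. We write $\bar\omega=(\theta,\phi_-)$, and $\nabla$ for the connection of the unit sphere.

By (\ref{inverse}), $\bar u+F(r,\bar\omega)$ is an outgoing null function when
\be\label{stat}
\partial_rF=\frac{K}{b+\sqrt{b^2-\Delta K}},\qquad b=r^2+a^2+aF_\phi,\qquad K=|\nabla F|^2+2aF_\phi+a^2\sin^2\theta .
\ee
We call $f\in C^\infty(S^2)$ {\em admissible} if (\ref{stat}) has a solution that is smooth in $(1/r,\bar\omega)$ for $r_+\le r\le\infty$, has $b>0$ and $b^2>\Delta K$, and equals $f$ at $r=\infty$. This says that the cuts $\bar u+f=$ constant give a caustic-free outgoing congruence in the final state. The choice $f=0$ is the centred, shear-free frame required in \cite{KMP10}. Its foliation is that of \cite{PI}, and we include a short proof of its regularity.

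\head{Lemma 1.} {\em The admissible functions form a $C^2$-open set which contains $f=0$.}

\head{Proof.} In the variable $1/r$, equation (\ref{stat}) is a regular Hamilton--Jacobi equation on a compact interval. Admissibility means that its characteristics satisfy the two strict inequalities and define a diffeomorphism of $S^2$ at each $r$. These conditions are open in $C^2$.

For $f=0$ we seek an axisymmetric $F$, so we may drop $F_\phi$ from $b$ and $K$. The characteristics then run along meridians, and $K=a^2\sin^2\theta_\infty$ is constant on each of them. Put $\mathcal P=(r^2+a^2)^2-\Delta K$ and $z=\int_r^\infty\mathcal P^{-1/2}dr'$. Hamilton's equations give
\[
\theta_{zz}=-a^2\sin\theta\cos\theta,\qquad \theta(0)=\theta_\infty,\qquad\theta_z(0)=0 .
\]
For $r\ge r_+$ we have $0\le\Delta\le r^2+a^2$, and hence $\mathcal P\ge r^2(r^2+a^2)$. It follows that
\[
|a|z\le|a|/r\le1,\qquad 0\le\partial_Kz=\int_r^\infty\frac{\Delta\,dr'}{2\mathcal P^{3/2}}\le\frac1{6r^3},\qquad|\theta_z|\le\frac{a^2z}2 .
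\]
The derivative $J=\partial\theta/\partial\theta_\infty$ at fixed $z$ solves $J_{zz}=-a^2\cos(2\theta)J$ with $J(0)=1$, $J_z(0)=0$. Sturm comparison gives $J\ge\cos(az)\ge\cos1$. At fixed $r$, therefore,
\[
\frac{d\theta}{d\theta_\infty}=J+\theta_z\,\partial_Kz\;a^2\sin2\theta_\infty\ge\cos1-\frac1{12}>0 .
\]
The poles are fixed, so the map is a diffeomorphism of the sphere. $\square$
\vskip.2cm

Near the horizon we use $x=r-r_+$, the time function $t=v-r$, and the corotating angles $\omega=(\theta,\psi)$, $\psi=\phi_+-\Omega t$. There are functions $c_1,c_2$, smooth at $x=0$, such that
\[
\bar u=t-\kappa^{-1}\log x+c_1(x),\qquad\phi_-=\psi+\Omega\bar u+c_2(x).
\]
Let $f$ be admissible. On the level set $\bar u+F=u$, the difference $\varsigma=\bar u-u$ solves
\[
\varsigma+F\big(r,\theta,\psi+\Omega u+\Omega\varsigma+c_2(x)\big)=0 .
\]
At $r_+$ the condition $b>0$ reads $1+\Omega F_\phi>0$. For small $x$ there is thus a unique smooth solution $\varsigma(x,\mathsf R_{\Omega u}\omega)$, where $\mathsf R_{\Omega u}$ is the rotation $\psi\mapsto\psi+\Omega u$. We insert it in the expression for $\bar u$ and solve for $x$. For sufficiently negative $\tau=t-u$, the level set is the graph
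\be\label{profile}
x=\bar X_u(t,\omega)=e^{\kappa\tau}Z_0,\qquad Z_0=\cA(\mathsf R_{\Omega u}\omega)+O(e^{\kappa\tau}).
\ee
Here $Z_0$ is a smooth function of $(e^{\kappa\tau},\mathsf R_{\Omega u}\omega)$, and $\cA=\exp\kappa\big(c_1(0)-\varsigma(0,\cdot)\big)>0$. Since $1+\Omega\varsigma_\psi=(1+\Omega F_\phi)^{-1}$, we have $\partial_u\bar X_u<0$.

The equation for $\varsigma$ shows that $\cA$ is axisymmetric if and only if $F(r_+,\cdot)$ is. Because $F_\phi$ is conserved along the characteristics of (\ref{stat}), {\em $\cA$ is axisymmetric if and only if $f$ is}.

\subsection{The spacetimes and their cuts}\label{hyp}

Let $g$ be a smooth Lorentzian metric and put $\check g=g^{-1}-\bar g^{-1}$. Fix $R>r_+$, a small $\delta_0>0$, and $0<\gamma\le1$. Let $\eps$ and $\beta$ be positive nonincreasing functions that tend to zero, at any rate. We assume the following for every $k$, where $\partial^k$ denotes $k$ derivatives in the stated coordinates, with the angles covered by finitely many charts.

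\begin{itemize}
\item[(H1)] For $r_+-\delta_0\le r\le R$ and $t\ge0$, in the ingoing coordinates, $|\partial^k\check g|\le C_k\,\eps(t)$.
\item[(H2)] For $r\ge R$ and $\bar u\ge0$, in the coordinates $(\bar u,s=\log r,\bar\omega)$,
\[
|\partial^k(r\check g^{ij})|\le C_k\,\beta(\bar u)\,r^{-\gamma},\qquad|\partial^k(r\check g^{s\mu})|\le C_k\,\beta(\bar u).
\]
The indices $i,j$ range over $\bar u$ and the angles, and $\mu$ is arbitrary.
\item[(H3)] The cuts of $\sI^+=\{r=\infty\}$ are the level sets of $\bar u+f(\bar\omega)+f_1(\bar u,\bar\omega)$, where $f$ is admissible and $|\partial^kf_1|\le C_k\,\beta(\bar u)$.
\end{itemize}

When $\bar u$ is a Bondi time, $f_1=0$ gives Bondi cuts in the final rest frame. The term $f_1$ allows for cuts that become Bondi only as $u\to\infty$. By the {\em power-law case} we mean $\eps=(1+t)^{-1-q}$ and $\beta=(1+\bar u)^{-q}$, with $q>0$.

The hypotheses are modelled on the vacuum stability theorem of \cite{KS}, extended to all $|a|<M$ in \cite{Szeftel}. In the exterior chart of \cite{KS} one has $g^{-1}=-e_{(3}e_{4)}+e_1e_1+e_2e_2$, with $e_4=\partial_r$ and $e_{1,2}(r)=0$. The quantities $e_{1,2}(\bar u)$, $e_{1,2,3}(\bar\omega)$, $r^{-1}e_3(\bar u)$ and $r^{-1}e_3(r)$ differ from their Kerr values by $O(r^{-1}\bar u^{-1-\delta})$. This gives bounds of the form (H2) with $\gamma=1$, and the interior chart gives bounds of the form (H1) with $\eps=t^{-1-\delta}$. Only finitely many derivatives are controlled there. We assume all of them to avoid counting, and do not write out a finite-order version. In the gauge of \cite{HintzK}, the bound $t^{-1}\log t$ stated for $r\sim t$ does not by itself imply (H2).

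\subsection{Two estimates}

The first estimate is the usual stability of characteristics, in a form that allows infinite intervals. Let $I$ be an interval and $y\in\R\times S^2$. Let $\Phi_0(\sigma,y)$ solve $\partial_\sigma\Phi=\cF_0(\sigma,y,\Phi,d_y\Phi)$ for $\sigma\in I$, and be bounded together with all its $y$-derivatives. Let $\cF_0$ and $\cF$ be smooth on a tube of fixed width around the 1-jet of $\Phi_0$. We write $|\cdot|_k$ for the $C^k$ norm on the tube at fixed $\sigma$, and assume that $|\cF_0|_k$ and $|\cF|_k$ are integrable over $I$ for all $k$. At one end of $I$, possibly infinite, we prescribe data $\varphi$ with bounded derivatives, and put
\[
d_k=\|\varphi-\Phi_0|_{\rm end}\|_{C^k}+\int_I|\cF-\cF_0|_k\,d\sigma .
\]

\head{Lemma 2.} {\em If $d_3$ is small enough, then $\partial_\sigma\Phi=\cF(\sigma,y,\Phi,d_y\Phi)$ has a unique smooth solution on all of $I$ with data $\varphi$, and $\|\Phi-\Phi_0\|_{C^k_y}\le C_kd_{k+2}$. The constants depend only on the bounds assumed above.}

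\head{Proof.} The characteristic system is $\dot y=-\cF_p$, $\dot p=\cF_y+p\cF_\Phi$, $\dot\Phi=\cF-p\cdot\cF_p$. All its derivatives are integrable in $\sigma$, so it can be solved from either end of $I$. By Gronwall's inequality, the solution differs from the unperturbed one by $O(d_{k+2})$ in $C^k$, as a function of the starting point. In particular it stays in the tube.

The unperturbed map from the starting point to $y(\sigma)$ is the flow of a vector field with integrable $C^k$ norms. It is thus a diffeomorphism whose derivatives, and those of its inverse, are bounded uniformly in $\sigma$. The perturbed map is uniformly $C^1$-close to it, so it is a proper local diffeomorphism of $\R\times S^2$, and hence a diffeomorphism. Composing with its inverse gives $\Phi$ and the estimate. $\square$
\vskip.2cm

Characteristics move only a bounded distance. After multiplying the perturbation by a cutoff, we may therefore apply Lemma 2 with $d_k$ measured on a bounded neighbourhood of the point of interest.

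Near the horizon the perturbation need not be integrable, and we use the redshift instead. This is the mechanism behind \cite{CK,HintzH}. The conormal of a graph $x=X(t,\omega)$ has $p_v=-X_t+\Omega X_\psi$, $p_r=1-p_v$ and angular part $-\nabla X$. The part of (\ref{inverse}) that is linear in $X$ is then $2(r_+^2+a^2)(\kappa X-X_t)$. By (H1) and the implicit function theorem, a graph that is small in $C^1$ at late times is null if and only if
\be\label{near}
X_t=\cH(t,\omega,X,\nabla X),\qquad\cH=\cH_0+O(\eps(t)),\qquad\cH_0(\omega,x,p)=\kappa x+O(x^2+|p|^2).
\ee
The bound on $\cH-\cH_0$ holds with all derivatives. We write $\|X\|_k=\max_{j\le k}\sup_{S^2}|\nabla^jX|$.

\head{Lemma 3.} {\em For each $k\ge2$ there are $\delta>0$ and $t_0$ with the following property. For any $t_1\ge t_0$, smooth data with $\|X(t_1)\|_k\le\delta$ have a smooth solution of (\ref{near}) on $[t_0,t_1]$, and
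\be\label{contr}
\|X(t)\|_k\le\delta e^{-\kappa(t_1-t)/2}+C\eps(t)\le2\delta .
\ee
Two solutions with $\|X\|_1\le2\delta$ on $[t,t_1]$ differ at time $t$ by at most $4\delta e^{-\kappa(t_1-t)/2}$.}

\head{Proof.} Put $m(t)=\|X(t)\|_k$ and apply $\nabla^j$, $j\le k$, to (\ref{near}). The only term with $j+1$ derivatives is the transport term. As $\cH_0-\kappa x$ vanishes to second order, we obtain
\[
(\partial_t-\cH_p\cdot\nabla)\nabla^jX=\kappa\nabla^jX+O(m^2+\eps)
\]
as long as $m\le2\delta$. Integration backwards along the characteristics gives
\[
m(t)\le\delta e^{-\kappa(t_1-t)}+C\int_t^{t_1}e^{-\kappa(t'-t)}\big(m^2+\eps\big)(t')\,dt' .
\]
Choose $\delta$ so that $2C\delta\le\kappa/2$. Gronwall's inequality then gives $m(t)\le\delta e^{-\kappa(t_1-t)/2}+2C\eps(t)/\kappa$. This is at most $3\delta/2$ if $t_0$ is large, which improves the assumed bound.

While $\|X\|_2$ is bounded, the vector field $\cH_p$ has bounded gradient, so its flow is a diffeomorphism and the solution stays smooth. Thus the solution reaches $t_0$. Finally, the difference $D$ of two solutions satisfies $D_t=\lambda_1D+\lambda_2\cdot\nabla D$, where $\lambda_1$ is an average of $\cH_x$ and is at least $\kappa/2$. The last claim follows by integration. $\square$

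\section{A fading lens}\label{lens}

Before the proofs we show, in a model that is not a vacuum solution, why the second postulate is delicate. Put $N=1-2M/r$ and consider
\be\label{example}
g=-N\big(1+\chi(r)\eps(v)\cos\theta\big)dv^2+2\,dv\,dr+r^2d\omega^2 ,
\ee
where $\chi=1$ for $r\le3M$ and $\chi=0$ for $r\ge4M$. We take $\eps=v^{-1-q}$ with $q\ge0$, and $v$ large. This metric satisfies (H1) and (H2), its horizon is $r=2M$, and $\kappa=1/4M$. We use the ordinary Schwarzschild cuts.

The two generators of $\{u={\rm constant}\}$ that lie on the symmetry axis satisfy $2\,dr_*/dv=1\pm\chi\eps$, where $dr_*=dr/N$. They cross the shell $3M\le r\le4M$ at $v=u+O(1)$, and beyond it $v-2r_*=u$. On a fixed cone $v=v_0$ they are therefore at
\[
2r_*=v_0-u\mp\int_{v_0}^u\eps\,dv+O(\eps(u)).
\]
Their distances $x_\pm$ from the horizon are exponentially small in $u$, and
\be\label{ratio}
\log\frac{x_+}{x_-}=-2\kappa\int_{v_0}^u\eps\,dv+O(\eps(u)).
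\ee

Suppose that some function of $u$ is $C^1$ up to $H$, with nonzero differential there. Then $x_+/x_-$ has a finite nonzero limit. If the function is $C^{1,\alpha}$ with $\alpha>0$, the limit is approached exponentially fast. For $q=0$, however, (\ref{ratio}) diverges, and for $q>0$ it approaches its limit like $2\kappa u^{-q}/q$.

Thus a decay $1/v$ can destroy $C^1$ regularity, and any power law can destroy $C^{1,\alpha}$ regularity, however the hypersurfaces are labelled. The integrability condition in Theorem 2 cannot be dropped, and the rate obtained there is attained.

\section{Tails}\label{tails}

Throughout this section $\nu(u)$ denotes a positive quantity that tends to zero as $u\to\infty$, and is $O(u^{-q})$ in the power-law case. It may change from line to line.

\subsection{No caustics near $i^+$}

\head{Theorem 1.} {\em Assume (H1)--(H3). There are $t_0$, $u_1$ and $T$ such that the following hold.
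\begin{itemize}
\item[(a)] For $t\ge t_0$ the event horizon contains a smooth null graph $x=X_H(t,\omega)$, with $X_H=O(\eps)$ together with all its derivatives.
\item[(b)] For each $u>u_1$, the null geodesics normal to the corresponding cut, followed back to $t=t_0$, form a smooth embedded null hypersurface $\mathcal N_u$. For $t_0\le t\le u-T$ it is a graph $x=X_u(t,\omega)$, with $\|X_u\|_2$ bounded uniformly in $u$ and $t$, and
\[
\partial_uX_u<0,\qquad0<X_u-X_H\le Ce^{-\kappa(u-t)/2}.
\]
\item[(c)] The $\mathcal N_u$ foliate a region $\cU$, on which $u$ is a smooth null function with $du\ne0$. The region contains every point outside the graph of $X_H$ at which $t$ (for $r\le R$) or $\bar u$ (for $r\ge R$) is large enough.
\end{itemize}}

Part (a) is known \cite{CK,HintzH}. We rederive it because the construction is needed for (b) and (c).

\head{Proof.} {\em The horizon.} Fix $\delta$ and $t_0$ from Lemma 3 with $k=2$. Consider the solutions of (\ref{near}) with zero data at $t_1$. By the last part of the lemma they converge locally uniformly, as $t_1\to\infty$, to a function $X_H$. For each $k$, the lemma also bounds them by $C_k\eps(t)$ in $C^k$ at late times. Hence $X_H$ is a solution with these bounds. Applying the case $k=2$ from arbitrarily late data shows that it is smooth on all of $t\ge t_0$. Time derivatives are estimated from (\ref{near}).

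{\em The far region.} Choose $T$ so large that, for $\tau\le1-T$, the graphs (\ref{profile}) lie in $r<R$ and have $\|\bar X_u\|_2\le\delta/2$. Then choose $r_1>r_+$ so that for $|\tau+T|\le1$ they lie in $x>2(r_1-r_+)$.

On $r\ge r_1$ put $u=\bar u+\Phi$ and $y=(\bar u,\bar\omega)$, and solve the equation $r\,g^{-1}(du,du)=0$ for $\partial_s\Phi$. For $\bar g$, at the solution $\Phi_0=F$, the derivative of the left side with respect to $\partial_s\Phi$ is $-2\sqrt{b^2-\Delta K}/\Sigma$. This is bounded away from zero. The equation for $\bar g$ therefore takes the form $\partial_s\Phi=\cF_0$ on a tube around $\Phi_0$, with $\cF_0=O(e^{-s})$.

When we evaluate the equation for $g$ at $\partial_s\Phi=\cF_0$, the components $r\check g^{s\mu}$ appear multiplied by $\cF_0$. By (H2), the equation for $g$ is thus $\partial_s\Phi=\cF$ with
\[
|\cF-\cF_0|_k\le C_k\,\nu(\bar u)\,e^{-\gamma s}.
\]
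On $r_1\le r\le R$ the same bound follows from (H1). We apply Lemma 2 with data $f+f_1$ at $s=\infty$. For large $\bar u$ it gives a smooth null function $u$ on $r\ge r_1$ with
\be\label{far}
u-\bar u-F=O(\nu(\bar u))
\ee
together with all $y$-derivatives. On $r_1\le r\le R$ the equation gives the same bound for radial derivatives. The characteristics are the null geodesics normal to the cuts, and $u$ is constant along them.

{\em The near region.} By (\ref{far}), for large $u$ and $|\tau+T|<1$ the level set of $u$ is a graph $X_u$, and
\be\label{match}
X_u-\bar X_u=O(\nu(u))
\ee
with all derivatives in $(u,t,\omega)$. In particular $X_u$ solves (\ref{near}), $\|X_u\|_2\le\delta$, and $\partial_uX_u<0$. Lemma 3, with $t_1=u-T$, continues $X_u$ down to $t_0$, smoothly in $(u,t,\omega)$, and gives $|X_u-X_H|\le Ce^{-\kappa(u-t)/2}$. The derivative $\partial_uX_u$ satisfies the linear transport equation
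\[
(\partial_t-\cH_p\cdot\nabla)\,\partial_uX_u=\cH_x\,\partial_uX_u ,
\]
so it remains negative. At fixed $(t,\omega)$, therefore, $X_u$ decreases strictly to $X_H$ as $u\to\infty$.

{\em Gluing.} The two constructions agree near the interface $\Gamma=\{x=X_{t+T}(t,\omega)\}$. The near graphs foliate the region between $X_H$ and $\Gamma$ (or between $X_H$ and $X_{u_1}$, at times $t<u_1-T$). On $r_1\le r\le R$ and at late times, the far solution has $u<t+T$ exactly outside $\Gamma$. Indeed, for large $T$ this holds for $\bar u+F$, and it persists by (\ref{far}). We use the far solution outside $\Gamma$ and the near one inside. This defines a single smooth function $u$ and proves (b) and (c).

Every point of $\cU$ lies on a generator that reaches $\sI^+$. Future causal curves cross the null graph $X_H$ only inwards, so no point with $x\le X_H$ and $t\ge t_0$ is in the past of $\sI^+$. The graph is therefore part of the event horizon. $\square$

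\subsection{The Kruskal function at the horizon}

\head{Theorem 2.} {\em Assume (H1)--(H3) and $\int^\infty\eps\,dt<\infty$. After increasing $t_0$, the following hold.
\begin{itemize}
\item[(a)] If $a=0$ or $f$ is axisymmetric, then $w=-e^{-\kappa u}$ is $C^1$ on $\cU\cup H$, with $w=0$ and $dw\neq0$ on $H$. In the power-law case, $dw$ approaches its value on $H$ at the rate $O(|\log|w||^{-q})$, locally uniformly in $t$.
\item[(b)] If $a\neq0$ and $f$ is not axisymmetric, then no function of $u$ is $C^1$ up to $H$ with nonzero differential there.
\item[(c)] In case (a) one can choose $f_1$, with $f_1=O(\nu(\bar u))$ together with all its derivatives, so that $w$ is $C^\infty$ up to $H$.
\end{itemize}}

\head{Proof.} Put $\bar\eps(t)=\eps(t)+\int_t^\infty\eps$. Along the horizon, $\cH_x-\kappa$ and $\cH_p$ are $O(\eps)$ with all derivatives. The flow $\Psi_t$ of $-\cH_p$ on $S^2$ can therefore be normalized by $\Psi_\infty={\rm id}$. We also define
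\[
\Lambda(t,\omega)=\exp\Big(-\int_t^\infty(\cH_x-\kappa)(t',\Psi_{t'}\omega)\,dt'\Big).
\]
Both $\Psi_t-{\rm id}$ and $\Lambda-1$ are $O(\bar\eps)$ with all derivatives. Now write
\be\label{ansatz}
(X_u-X_H)(t,\Psi_t\omega)=e^{\kappa\tau}\Lambda(t,\omega)\,Z(\tau,u,\omega),\qquad\tau=t-u .
\ee
This substitution removes the linear part of (\ref{near}) about $X_H$. What is left is the quadratic Taylor remainder, so that
\be\label{Zeq}
\partial_\tau Z=e^{\kappa\tau}\,\cG(t,\omega,e^{\kappa\tau},Z,\nabla Z).
\ee
The function $\cG$ is smooth in all its arguments, also at $e^{\kappa\tau}=0$. The function $Z_0$ of (\ref{profile}) solves the corresponding equation for $\bar g$, whose right side $e^{\kappa\tau}\cG_0$ has no explicit dependence on $t$. Moreover $\cG-\cG_0=O(\bar\eps(t))$ with all derivatives.

We replace $\cG$ by $\chi(t)\cG$, where $\chi=0$ for $t\le t_0$ and $\chi=1$ for $t\ge t_0+1$. The equation then makes sense for all $\tau\le-T$, and is unchanged for $t\ge t_0+1$. Splitting the integral at $\tau=-u/2$, we find
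\be\label{small}
\int_{-\infty}^{-T}e^{\kappa\tau}|\chi\cG-\cG_0|_k\,d\tau\le C_k\big(\bar\eps(u/2)+e^{-\kappa u/2}\big)=O(\nu(u)).
\ee
By (\ref{match}), $Z-Z_0=O(\nu(u))$ at $\tau=-T$. Lemma 2, with $\sigma=\tau$ and $y=(u,\omega)$, gives $Z-Z_0=O(\nu(u))$ for all $\tau\le-T$, with all derivatives in $(u,\omega)$. Also $\partial_\tau Z=O(e^{\kappa\tau})$ by (\ref{Zeq}). On compact intervals of $t\ge t_0+1$ we conclude that
\be\label{asym}
(X_u-X_H)(t,\Psi_t\omega)=-w\,e^{\kappa t}\Lambda(t,\omega)\big[\cA(\mathsf R_{\Omega u}\omega)+O(\nu(u))\big],
\ee
where the error is estimated in $C^1$ with respect to $(u,t,\omega)$.

(a) In this case $\cA(\mathsf R_{\Omega u}\omega)=\cA(\omega)$. Since $w\partial_w=-\kappa^{-1}\partial_u$, the $w$-derivative of (\ref{asym}) is $-e^{\kappa t}\Lambda\cA+O(\nu)$. Its derivatives in $t$ and $\omega$ are $O(|w|)$. The map from $(w,t,\omega)$ to the spacetime is therefore $C^1$ up to $w=0$. Its Jacobian is invertible at $w=0$, and approaches that value at the rate $O(\nu)$. Inverting the map proves (a).

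(b) If such a function existed, the ratio of the values of $X_u-X_H$ at any two points with the same $t$ would converge as $u\to\infty$. Take one point with $\omega$ at a pole, and the other with $\omega$ on a circle of latitude on which $\cA$ is not constant. By (\ref{asym}) the ratio is a nonconstant periodic function of $u$, up to $o(1)$. This is a contradiction.

(c) We solve (\ref{Zeq}), with the cutoff, forwards from the data $Z=\cA$ at $\tau=-\infty$. Since $e^{\kappa\tau}=-we^{\kappa t}$, this is the problem
\[
\partial_tZ=-\chi(t)\,we^{\kappa t}\,\cG(t,\omega,-we^{\kappa t},Z,\nabla Z),\qquad Z|_{t=t_0}=\cA .
\]
It depends smoothly on the parameter $w$ through $w=0$. On bounded intervals of $t$ its solution is therefore smooth in small $w$. Because $\partial_w(-we^{\kappa t}\Lambda Z)\ne0$ at $w=0$, the graphs (\ref{ansatz}) define a function $w$ that is smooth across $H$. It is a null function for $t\ge t_0+1$.

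It remains to follow its level sets outwards. By (\ref{small}) and Lemma 2 they extend to $\tau=-T$, with $Z-Z_0=O(\nu)$. Choose $r_2>r_+$ so close to $r_+$ that the graphs (\ref{profile}) cross $r=r_2$ before $\tau=-T-1$. On this cylinder $u-\bar u-F=O(\nu)$ with all derivatives. We apply Lemma 2 to the far equation $\partial_s\Phi=\cF$, now from $r_2$ to infinity. It shows that $u-\bar u$ tends to $f+f_1$ with $f_1=O(\nu)$. $\square$
\vskip.2cm

Part (b) applies already in exact Kerr, and to arbitrarily small translations orthogonal to the spin axis. For a rotating hole, the centring of the cuts imposed in \cite{KMP10} is thus needed even for $C^1$ regularity.

\subsection{Vacuum tails}

The example (\ref{example}) leaves open whether the field equations could make $w$ smooth for exact Bondi cuts. We now show that they do not, at first order about
\[
\bar g=-N\,du^2-2\,du\,dr+r^2\mathring g,\qquad N=1-2M/r,
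\]
where $\mathring g$ is the unit round metric. In this subsection $u$ and $w=-e^{-\kappa u}$ are the background functions. A dot denotes $\partial_u$ at fixed $r$, and a prime denotes $\partial_r$ at fixed $u$.

Let $h$ solve the linearized vacuum equations for $v\ge v_0$, and be smooth up to $r=2M$ in ingoing coordinates. Suppose that for $r>2M$ and large $u$ the perturbation $h^B=h+\mathcal L_\xi\bar g$ is in Bondi--Sachs gauge. In the regular gauge $h$, the Bondi time and the Kruskal function are then perturbed by
\[
\delta u=-\xi^u,\qquad\delta w=-\kappa w\,\delta u .
\]

Fix a real spherical harmonic $Y$ with $\ell\ge2$. Put $L=\ell(\ell+1)$, $\mu=L-2$ and $Y_{AB}=\nabla_A\nabla_BY+\frac12L\mathring g_{AB}Y$. From now on $\delta u$ and $\delta w$ stand for the coefficients of $Y$. Only the even-parity part of the perturbation contributes to them. As in \cite{MP}, we write its components as
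\[
h_{ab}Y,\qquad j_a\nabla_AY,\qquad r^2(K\mathring g_{AB}Y+GY_{AB}),\qquad a,b\in\{u,r\}.
\]
For $h^B$ one has $h_{rr}=j_r=K=0$. We assume the usual behaviour as $r\to\infty$, namely
\[
h_{ur}\to0,\qquad rh_{uu}\to2m(u),\qquad rj_u'\to0,\qquad rG\to c(u).
\]
Thus $m$ is the perturbed mass aspect and $c\,Y_{AB}$ is the electric part of the Bondi shear. With $j=j_u$, the linearized hypersurface equations and the evolution equation of the mass aspect \cite{MW} give $h_{ur}=0$ and
\be\label{bondi}
r^2j''-2j=-\tfrac12\mu r^2G',\qquad-2(rh_{uu})'=\tfrac12L\mu G+Lj'+\frac{2L}rj,\qquad8\dot m=L\mu\,\dot c .
\ee

\head{Theorem 3.} {\em Suppose that $c$ is bounded for large $u$, and that $\delta w$ is bounded on the cone $v=v_0$, so that the horizon is displaced by a finite amount. Put
\[
\lambda=\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{12M},\qquad\hat c(u)=\lambda\int_0^\infty e^{-\lambda s}c(u+s)\,ds .
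\]
Then on $v=v_0$
\be\label{formula}
\delta w=-\kappa\,w\,\hat c(u)+S(w),
\ee
where $S$ is smooth up to $w=0$. If $\delta w$ is $C^{1,\alpha}$ up to the horizon for some $0<\alpha\le1$, then $c=c_\infty+O(e^{-\alpha\kappa u})$ for a constant $c_\infty$.}

\head{Proof.} The first two equations in (\ref{bondi}) show that
\[
\mathcal M=-2rh_{uu}-Lrj'-\tfrac12L\mu\,rG
\]
satisfies $\mathcal M'=(L/r)(2j-r^2j''-\frac12\mu r^2G')=0$. Radial conservation laws of this kind are familiar from linear stability and characteristic gluing \cite{DHR,CC}. Letting $r\to\infty$ and using the third equation, we obtain
\be\label{Minf}
\mathcal M=-4m-\tfrac12L\mu\,c=-L\mu\,c(u)+{\rm constant}.
\ee

We next evaluate $\mathcal M$ near the horizon. Let $\cS_k$ be the space of functions of the form $N^{-k}$ times a smooth function of $(v,r)$, $r\ge2M$. A dot preserves $\cS_k$. A prime equals $\partial_r|_v+2N^{-1}\partial_v$, and maps $\cS_k$ into $\cS_{k+1}$.

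To any even-parity perturbation associate the vector field $\zeta$ with components $\zeta_a=j_a-\frac12r^2\partial_aG$ and angular part $\frac12G\nabla^AY$. A gauge transformation by $\xi$ changes $\zeta$ into $\zeta+\xi$. Hence $\tilde h=h-\mathcal L_\zeta\bar g$, the Regge--Wheeler form of the perturbation, is gauge invariant \cite{MP}. Computing it from the regular gauge shows that it is smooth at the horizon, so that
\[
\tilde K,\ \tilde h_{uu}\in\cS_0,\qquad\tilde h_{ur}\in\cS_1,\qquad\tilde h_{rr}\in\cS_2 .
\]
For $h^B$ write $\zeta^u=-E$ and $\zeta^r=P$. In the regular gauge $\zeta$ is smooth, so its $u$-component lies in $\cS_1$. It follows that
\be\label{duE}
\delta u-E\in\cS_1 .
\ee

Since $h^B=\tilde h+\mathcal L_\zeta\bar g$, the conditions $h_{rr}=h_{ur}=K=j_r=0$ read
\[
\tilde h_{rr}+2E'=0,\qquad\tilde h_{ur}+\dot E+NE'-P'=0,\qquad\tilde K+\frac{2P}r-\frac L2G=0,\qquad E+\frac{r^2}2G'=0 .
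\]
The first gives $E'\in\cS_2$. Modulo $\cS_1$, the second gives $P'\equiv\dot E$, and the last two then give
\[
P\equiv\frac L2E+r\dot E,\qquad G\equiv\frac{2E}r+\frac{4\dot E}L .
\]
The remaining components are $j=NE-P+\frac12r^2\dot G$ and $h_{uu}=\tilde h_{uu}-N'P+2N\dot E-2\dot P$. Modulo $\cS_1$ they are
\[
j\equiv\Big(N-\frac L2\Big)E+\frac{2r^2}L\ddot E,\qquad h_{uu}\equiv-\frac{ML}{r^2}E-\Big(\mu+\frac{6M}r\Big)\dot E-2r\ddot E .
\]
Hence $j'\equiv2ME/r^2+4r\ddot E/L$ modulo $\cS_2$. When these expressions are inserted in $\mathcal M$, the terms in $E/r$, $r\dot E$ and $r^2\ddot E$ cancel, and
\be\label{Mhor}
\mathcal M\equiv12M\dot E-L\mu E\qquad{\rm modulo}\ \cS_2 .
\ee

Now restrict to $v=v_0$. There $r$ is a smooth function of $w$, and $N/w$ is smooth and nonzero. The derivative along the cone is $dE/du=\dot E-\frac12NE'$, which equals $\dot E$ modulo $\cS_1$. Also $\lambda=L\mu/12M$ and $d\hat c/du-\lambda\hat c=-\lambda c$. Comparing (\ref{Minf}) with (\ref{Mhor}), we find
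\[
\Big(\frac d{du}-\lambda\Big)(E-\hat c)=w^{-2}S_1(w),
\]
with $S_1$ smooth. We have $d/du=-\kappa w\,d/dw$, and $n=\lambda/\kappa=L\mu/3$ is an integer that is at least 8. The equation says that the $w$-derivative of $w^n(E-\hat c)$ is $-\kappa^{-1}w^{n-3}S_1$. Therefore
\[
E-\hat c=c_0w^{-n}+w^{-2}S_2(w),
\]
with $c_0$ constant and $S_2$ smooth. By (\ref{duE}), $\delta w+\kappa w\hat c$ is the sum of a smooth function and multiples of $w^{1-n}$ and $w^{-1}$. It is bounded, so the poles are absent. This proves (\ref{formula}).

If $\delta w$ is $C^{1,\alpha}$, so is $w\hat c$, which vanishes at $w=0$. Then both $\hat c$ and $d(w\hat c)/dw=\hat c-\kappa^{-1}d\hat c/du$ equal $c_\infty+O(|w|^\alpha)$, with the same constant $c_\infty$. Hence $d\hat c/du=O(|w|^\alpha)$, and $c=\hat c-\lambda^{-1}d\hat c/du=c_\infty+O(|w|^\alpha)$. $\square$
\vskip.2cm

As $M\to0$ one has $\hat c\to c$, in agreement with the linearized equation for light cone cuts in flat space \cite{FKN}.

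Suppose now that the electric shear has a tail, $c=c_\infty+c_1u^{-q}+o(u^{-q})$ with $c_1\ne0$ and $q>0$, as Price's law predicts. Then $\hat c$ has the same expansion, and (\ref{formula}) becomes
\be
\delta w={\rm smooth}+\kappa^{1+q}c_1\,\frac{|w|}{\big|\log|w|\big|^{\,q}}\,\big(1+o(1)\big).
\ee
This is not $C^{1,\alpha}$ for any $\alpha>0$. No relabelling of the hypersurfaces removes the singular term. A first-order change of $w(u)$ affects only $\ell=0$, and a regular change of the background function multiplies $\delta w$ by a smooth nonvanishing factor.

Tails therefore produce no caustics near $i^+$, as was argued in \cite{KMP12}, but electric tails are incompatible with a smooth $w$ for exact Bondi cuts. By Theorem 2, the definition of a solitary black hole can accommodate them in either of two ways: one asks only that $w$ be $C^1$, or one asks only that the cuts be asymptotically Bondi.

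\end{document}
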